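\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\minconv}{\bf minconv}
\DeclareMathOperator{\maxconv}{\bf maxconv}
\DeclareMathOperator{\conv}{\bf conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}

\title{Weakly Convex Sets and Discrete Groups in Locally Finite Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diskoid dual to a non-elliptic web sits in the $A_2$ affine building as a weakly convex set. For symmetric spaces, and for buildings with infinite branching, weak convexity is flexible enough to accommodate closed surface groups. We show that local finiteness makes it rigid in the top dimension. Let $\Gamma$ be a Finsler quasiconvex discrete group acting on a locally finite affine building of dimension $r\geq2$. If $r=2$, then $\Gamma$ is assembled over finite subgroups from finite groups and uniform lattices of subbuildings. For every $r$, if $\Gamma$ has a finite classifying space and cohomological dimension $r$, then it contains such a lattice, and it is one if it is a duality group. The building may be of any type and need not come from an algebraic group.
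\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuperberg's non-elliptic webs \cite{Kup} are dual to CAT(0) triangulated diskoids, and Fontaine, Kamnitzer, Kuperberg \cite{FKK} placed these diskoids in the $A_2$ affine building over $\mathbb C((t))$. Akhmejanov \cite{Akh} recovered each diskoid from its boundary polygon $P$ as the intersection
\[
\conv(P)=\minconv(P)\cap\maxconv(P)
\]
of the two convex hulls of Faltings \cite{Fal}. The set $\conv(P)$ is usually not convex for the CAT(0) metric. What it does contain is one combinatorial geodesic between any two of its vertices.

This weaker property makes sense in every affine building and symmetric space. A \emph{Finsler geodesic} is a path along which the Weyl-chamber-valued distance is additive. Following Parreau \cite{Par}, a set is \emph{weakly convex} if any two of its points are joined by a Finsler geodesic inside the set. Following Kapovich and Leeb \cite{KaL}, a discrete group is \emph{Finsler quasiconvex} if any two points of an orbit are joined by a Finsler geodesic that stays uniformly close to the orbit. A group acting properly and cocompactly on a weakly convex set is Finsler quasiconvex. Precise definitions are in \S\ref{sec:building}.

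These notions offer a way around a rigidity phenomenon. Kleiner--Leeb \cite{KlL} and Quint \cite{Qui} showed that a Zariski dense convex cocompact subgroup of a simple Lie group of higher rank is a uniform lattice. In contrast, all Borel Anosov subgroups are Finsler quasiconvex \cite[\S12]{KaL}, among them the Hitchin surface groups in $SL_3(\R)$. Parreau \cite{Par} constructed cocompact weakly convex sets in $A_2$ buildings for fundamental groups of surfaces with boundary. Loftin, Tamburelli, Wolf \cite{LTW} obtained weakly convex planes invariant under closed surface groups, in buildings that branch infinitely.

We ask what survives when the building is locally finite, as it is over $\Q_p$ or $\mathbb F_q((t))$. The answer is that rigidity returns as soon as the group has the dimension of the building. By a \emph{subbuilding} we always mean a convex subcomplex of full dimension that is itself a building, possibly not thick. The main theorem combines Theorems \ref{thm:top} and \ref{thm:two}.

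\begin{Thm*}
Let $X$ be a locally finite affine building of dimension $r\geq2$. Let $\Gamma$ act on $X$ properly and preserving types, and suppose that $\Gamma$ is Finsler quasiconvex.
\begin{enumerate}
\item If $r=2$, then $\Gamma$ is the fundamental group of a finite graph of groups with finite edge groups, in which every vertex group is finite or acts cocompactly on a subbuilding. If $\Gamma$ is one-ended, then $\Gamma$ itself acts cocompactly on a subbuilding.
\item If $\Gamma$ has a finite classifying space and cohomological dimension $r$, then some subgroup of $\Gamma$ acts cocompactly on a subbuilding. In particular, $\Gamma$ is not hyperbolic.
\item If in addition $\Gamma$ is a duality group, then $\Gamma$ itself acts cocompactly on a subbuilding.
\end{enumerate}
\end{Thm*}

A group acting cocompactly on a subbuilding is Finsler quasiconvex, so the last sentence of (1) and statement (3) are characterizations. Type preservation can always be arranged by passing to a subgroup of finite index. Products of trees and exotic buildings are allowed.

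Here are three consequences.
\begin{itemize}
\item The fundamental group of a closed hyperbolic $r$-manifold has no proper Finsler quasiconvex action on a locally finite affine building of dimension $r$.
\item No non-elliptic web on a closed surface of genus at least $2$ has an equivariant isometric realization in a locally finite $A_2$ building (Corollary \ref{cor:web}).
\item A one-ended, Zariski dense, discrete subgroup of $PGL_3(\Q_p)$ is Finsler quasiconvex if and only if it is a uniform lattice (Corollary \ref{cor:Qp}).
\end{itemize}

The mechanism is already visible for webs, and Example \ref{ex:strips} isolates it. Only finitely many flat strips are attached to a singular line. If the line is periodic, then so are all of these strips, and a weakly convex set that touches one of them has to contain it. We show that periodic singular lines are plentiful, and that $r$ rounds of adding such strips produce entire apartments. A degree argument then confines all apartments near the orbit to a single neighborhood of it, which stops the process. The abundance of periodic lines is a discrete form of the recurrence of the geodesic flow used by Ballmann and Brin \cite{BB}. The pigeonhole argument along a periodic line is familiar from Wise's work on square complexes \cite{Wis}.

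The theorem has two limits. For $r\geq3$ it says nothing about groups of dimension less than $r$. It also does not decide whether $PGL_3(\Q_p)$ contains a discrete closed surface group, only that such a group cannot be Finsler quasiconvex. See \cite{FLSS,But} for the corresponding existence question for products of trees.

In \S\ref{sec:webs} we discuss closed webs and the basic example. In \S\ref{sec:building} we set up the building, the convexity notions, and their relation to $\conv$. In \S\ref{sec:prisms} we construct periodic prisms, which generalize the strips. The main theorem and its corollaries are proved in \S\ref{sec:proof}.

\section{Closed $A_2$ Webs}\label{sec:webs}

\begin{Def}
A \emph{closed web} is a trivalent directed graph on a closed oriented surface $\Sigma$ such that every vertex is a source or a sink and every face is a disk. It is \emph{non-elliptic} if every face has at least $6$ sides.
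\end{Def}

The dual of a closed non-elliptic web lifts to a CAT(0) triangulation $D$ of the plane, on which $\pi_1(\Sigma)$ acts freely and cocompactly. A simplicial map from $D$, or from a diskoid, to an $A_2$ building is \emph{isometric} if it preserves the edge-path distance between vertices. Over $\mathbb C((t))$, the generic polygons of \cite{FKK,Akh} give such a map for every CAT(0) diskoid. Finite branching imposes a restriction.

\begin{Ex}\label{ex:strips}
Suppose that a CAT(0) diskoid $D$ is embedded isometrically in an $A_2$ building with $q+1$ triangles on each edge. Let $x_0,\ldots,x_n$ be an edge path in the interior of $D$ having exactly three triangles on its left at each of $x_1,\ldots,x_{n-1}$. This path is a line segment in the building, and the triangles of the building on its edges are distributed among $q+1$ flat strips. One strip runs along the left side of the path in $D$.

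Suppose that two triangles on the right side lie in the same strip. Their apexes are joined by a unique shortest path, the far side of the strip. This path lies in $D$, so all the $x_i$ between the two triangles have degree $6$. Hence each vertex of larger degree uses up a new strip, and at most $q-1$ of the vertices $x_1,\ldots,x_{n-1}$ have degree greater than $6$.
\end{Ex}

\section{The Affine Building}\label{sec:building}

\subsection{Conventions}
Throughout, $X$ is a locally finite affine building of dimension $r\geq2$, with its CAT(0) metric and its complete system of apartments. It need not be thick or irreducible. In the reducible case the chambers are products of simplices. We write $\A$ for the model apartment. Consecutive chambers of a gallery are distinct, and every gallery has a \emph{development}, a gallery of the same type in $\A$. We use the following standard facts \cite[Ch.~3--5, 11]{AB}.

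\begin{itemize}
\item[(B1)] A gallery is minimal if and only if its development crosses no wall twice.
\item[(B2)] A minimal gallery, finite or infinite, lies in an apartment. So does the union of a half-apartment with a chamber that has a panel in its boundary.
\item[(B3)] A nonempty union of chambers is convex if and only if it contains all minimal galleries between its chambers. A convex subcomplex of an apartment that contains a chamber is an intersection of half-apartments.
\item[(B4)] For a chamber $c$ in an apartment $A$, the retraction $\rho_{A,c}\colon X\to A$ is $1$-Lipschitz, and it is an isometry on every apartment containing $c$.
\end{itemize}

A panel of a union of chambers is \emph{free} if it lies in only one of these chambers. A nonempty convex union of chambers without free panels is a building \cite[\S4.7]{AB}, and these are our subbuildings.

\subsection{Convex Sets}
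The linear hyperplanes parallel to the walls cut the vector space of an apartment into closed simplicial cones, the \emph{Weyl cones}. A unit vector is \emph{straight} if it spans an edge of a Weyl cone. A segment or line is straight if its direction is. In type $A_2$ these are the directions of the edges. Note that the direction of each wall is spanned by straight vectors.

Let $C$ be a Weyl cone in an apartment $A$. For $p,q\in A$ with $q-p\in C$, the \emph{diamond} is the parallelepiped
\[
\Diamond(p,q)=(p+C)\cap(q-C).
\]
The linear form defining a wall does not change sign on $C$. So (B3) gives one more fact.
\begin{itemize}
\item[(B5)] A convex subcomplex of $X$ that contains $p$, $q$ and a chamber of $A$ contains $\Diamond(p,q)$.
\end{itemize}

\begin{Def}
A path $x$ is a \emph{Finsler geodesic} if it lies in an apartment and there is a Weyl cone $C$ such that $x(t')-x(t)\in C$ for all $t\leq t'$. A group $\Gamma$ acting properly on $X$ is \emph{Finsler quasiconvex} if there are an orbit $O$ and a constant $R$ such that any two points of $O$ are joined by a Finsler geodesic in the $R$-neighborhood $N_R(O)$.
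\end{Def}

In type $A_2$, a shortest edge path is a Finsler geodesic. A Finsler quasiconvex group has a coarsely connected orbit, so it is finitely generated. Apart from this, the hypothesis enters the proofs only through the next lemma.

\begin{Lem}\label{lem:straight}
Let $\Gamma$ be Finsler quasiconvex. For every $R$ there is an $R'$ such that each straight segment with endpoints in $N_R(O)$ lies in $N_{R'}(O)$.
\end{Lem}
\begin{proof}
Let $[p,q]$ be such a segment, and choose $p',q'\in O$ within distance $R$ of $p,q$. Join $p'$ to $q'$ by a Finsler geodesic $x$ close to $O$, with Weyl cone $C$. The $C$-valued distance is $1$-Lipschitz in each variable, since it is a retraction followed by folding onto $C$. Hence $q'-p'$ is within $2R$ of an edge of $C$. All side lengths of $\Diamond(p',q')$ but one are therefore bounded in terms of $R$. The path $x$ runs through this diamond from $p'$ to $q'$, so it passes within bounded distance of every point of $[p',q']$. Finally, $[p,q]$ lies in the $R$-neighborhood of $[p',q']$ because the metric is convex.
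\end{proof}

\subsection{The Hull of a Connected Set}
Let $K$ be a non-archimedean local field with uniformizer $\pi$, and let $X$ be the building of $PGL_3(K)$, whose vertices are homothety classes of lattices. For a set $S$ of vertices, $\minconv(S)$ and $\maxconv(S)$ are the smallest sets containing $S$ that are closed under intersections and under sums of representatives, respectively. As in \cite{Akh}, we write $\conv(S)$ for their intersection.

\begin{Prop}\label{prop:conv}
Let $\Gamma<PGL_3(K)$ be discrete, and let $S$ be the vertex set of a nonempty connected $\Gamma$-invariant subgraph of $X$. If $\conv(S)$ consists of finitely many $\Gamma$-orbits, then $\Gamma$ is Finsler quasiconvex.
\end{Prop}
\begin{proof}
A straight edge path of length $n$ joins the classes of $L=\langle e_1,e_2,e_3\rangle$ and $L'=\langle\pi^{-n}e_1,e_2,e_3\rangle$ for some basis. Its vertices are the classes of $L'\cap\pi^{-j}L=L+\pi^{n-j}L'$ for $0\leq j\leq n$. So $\conv(S)$ contains every straight edge path between two of its vertices. Let $Y$ be the component containing $S$ of the graph induced on $\conv(S)$. It suffices to show that a shortest path in $Y$ is shortest in $X$.

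If it is not, take a minimal subpath $x_0,\ldots,x_n$ that is not shortest in $X$. An apartment containing $x_0$ and the edge $x_{n-1}x_n$ contains the whole subpath. In the triangular lattice, a path is shortest exactly when any two of its steps make an angle of at most $\pi/3$. Thus either $n=2$ and $x_0=x_2$, or the first and last steps add up to a unit step $u$ and all other steps equal $u$. In the second case, which includes the double elbows of \cite[\S5]{Akh}, the endpoints are joined by a straight path of length $n-1$. Both cases contradict minimality in $Y$.
\end{proof}

\section{Periodic Prisms}\label{sec:prisms}
From now on $\Gamma$ acts on $X$ properly and preserves types. This section does not use quasiconvexity.

\subsection{Prisms and Directed Galleries}
Let $v$ be a straight vector in an apartment. The walls parallel to $v$ cut the apartment into closed pieces, each the product of the line $\R v$ with a compact polytope. We call such a piece, together with the vector field $v$, a \emph{prism}. Its faces of codimension one are its \emph{sides}. A wall transverse to $v$ separates the two ends of the prism. By (B3) we obtain the following.
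\begin{itemize}
\item[(B6)] A convex subcomplex of a prism that contains a chamber and is unbounded toward both ends is the whole prism.
\end{itemize}
A prism is \emph{periodic} if some element of $\Gamma$ preserves it and acts on it as the translation by a positive multiple of $v$.

A \emph{directed chamber} is a chamber together with a straight vector $v$, regarded as a constant vector field on it. A \emph{step} $e\to e'$ is a pair of adjacent directed chambers whose vectors agree in an apartment containing both, and point across the common panel from $e$ into $e'$. A \emph{directed gallery} is a sequence of steps. We say that it \emph{lies in} a prism if its chambers do and its vectors are those of the prism.

\begin{Lem}\label{lem:gallery}
\begin{enumerate}
\item A bi-infinite directed gallery lies in a unique prism. If an element of $\Gamma$ shifts the gallery forward, then this prism is periodic.
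\item Let $\gamma$ translate a prism forward, and let $c,c'$ be chambers of the prism. For large $n$ there is a directed gallery in the prism from $c$ to $\gamma^nc'$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The development crosses only walls transverse to $v$, always in the direction of $v$. So the gallery is minimal and lies in an apartment, and there it lies in a prism. Uniqueness follows from (B6). An element shifting the gallery therefore preserves the prism and $v$. One of its powers acts trivially on the cross-section, and this power is a translation.

(2) The intersections of the prism with transverse walls have bounded diameter. So for large $n$, any wall separating $c$ from $\gamma^nc'$ has $c$ behind it and $\gamma^nc'$ in front of it. A minimal gallery between the two chambers is then directed.
\end{proof}

The next lemma is the pigeonhole argument of Example \ref{ex:strips}.

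\begin{Lem}\label{lem:neighbor}
Let $F$ be a side of a periodic prism $\Pi$, and let $d\not\subset\Pi$ be a chamber with a panel in $F$. There is a unique prism $\Pi'$ with the same direction that has $F$ as a side and contains $d$. It is periodic, and $\Pi$ and $\Pi'$ lie in a common apartment on opposite sides of $F$.
\end{Lem}
\begin{proof}
Take a half-apartment containing $\Pi$ with $F$ in its boundary. By (B2), it lies in an apartment with $d$, and this gives $\Pi'$. Uniqueness follows from (B6). Hence the prisms with side $F$ correspond bijectively to the chambers on any one panel of $F$, and there are finitely many of them. An element translating $\Pi$ permutes these prisms. One of its powers preserves $\Pi'$ and translates $F$, so it translates $\Pi'$.
\end{proof}

\subsection{The Prisms Through a Core}

\begin{Def}
A \emph{core} is a $\Gamma$-invariant union $Z$ of chambers that has compact quotient and no free panel. A prism is \emph{anchored} in $Z$ if it is periodic and contains a chamber of $Z$. Let $Z^+$ be the union of all prisms anchored in $Z$.
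\end{Def}

Since there are no free panels, any gallery in $\A$ is the development of a gallery in $Z$ with prescribed first chamber.

\begin{Prop}\label{prop:recurrence}
For every step $e\to e'$ in a core $Z$, there is a directed gallery in $Z$ from $e'$ to a $\Gamma$-translate of $e$.
\end{Prop}
\begin{proof}
Give a step through a panel $P$ the positive weight
\[
w=\frac{\operatorname{vol}(P)\,|\langle v,\nu_P\rangle|}{n_P-1},
\]
where $\nu_P$ is a unit normal to $P$ and $n_P\geq2$ is the number of chambers of $Z$ on $P$. The steps of $Z$ leaving a directed chamber have total weight equal to the flux of $v$ out of the chamber. The steps entering it have total weight equal to the flux into it. These two fluxes are equal because $v$ is constant.

Let $\mathcal A$ be the set of $\Gamma$-translates of directed chambers that can be reached from $e'$ in $Z$. Sum the equality of fluxes over the finitely many orbits in $\mathcal A$, dividing each term by the order of the stabilizer. The result is
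\[
\sum_{s\text{ starts in }\mathcal A}\frac{w(s)}{|\Gamma_s|}=\sum_{s\text{ ends in }\mathcal A}\frac{w(s)}{|\Gamma_s|},
\]
where $s$ runs over orbits of steps. Every step that starts in $\mathcal A$ ends in $\mathcal A$. By the equality, every step that ends in $\mathcal A$ also starts there. In particular $e\in\mathcal A$.
\end{proof}

\begin{Lem}\label{lem:splice}
Every finite directed gallery in $Z$ lies in an anchored prism. More generally, a finite directed gallery of positive length lies in an anchored prism if each of its steps does.
\end{Lem}
\begin{proof}
Call a step $e\to e'$ \emph{returning} if some directed gallery from $e'$ to a translate of $e$ passes through a chamber of $Z$. A step in $Z$ is returning by Proposition \ref{prop:recurrence}. A step in an anchored prism is returning by Lemma \ref{lem:gallery}(2).

Let $e_0\to\cdots\to e_k$ consist of returning steps, with $k\geq1$. Continue from $e_k$ to a translate of $e_{k-1}$, from there to a translate of $e_{k-2}$, and so on. We obtain a directed gallery from $e_0$ to some $\gamma e_0$ that begins with the given one and passes through $Z$. Its translates by the powers of $\gamma$ fit together into a bi-infinite directed gallery, and Lemma \ref{lem:gallery}(1) applies. A single directed chamber of $Z$ is the beginning of a step in $Z$, so it is covered as well.
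\end{proof}

\begin{Prop}\label{prop:plus}
The set $Z^+$ is $\Gamma$-invariant, contains $Z$, and has no free panel.
\end{Prop}
\begin{proof}
Invariance is clear, and $Z\subset Z^+$ by Lemma \ref{lem:splice}. Let $e$ be a chamber of an anchored prism $\Pi$, and let $P$ be a panel of $e$. If $P$ is transverse to $v$, then it lies in two chambers of $\Pi$. So suppose that $P$ lies in a side of $\Pi$.

Take a directed gallery in $\Pi$ from $e$ to a chamber of $Z$, and develop it in a prism of $\A$. That prism is invariant under a translation of $\A$ preserving the chambers. So the development extends to a directed gallery whose last chamber has a panel in the same side as the image of $P$. Lift this extension to $Z$, and let $c$ and $P'$ be the resulting last chamber and panel.

By Lemma \ref{lem:splice}, the whole gallery lies in an anchored prism $\Pi_1$. The panels $P$ and $P'$ lie in the same side $F$ of $\Pi_1$. Choose a chamber $d\neq c$ of $Z$ on $P'$. The prism through $F$ and $d$ given by Lemma \ref{lem:neighbor} is anchored, and it contains a chamber on $P$ other than $e$.
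\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
In this section $\Gamma$ is Finsler quasiconvex, with orbit $O$. We also assume that $\Gamma$ is of type $F_{r-1}$, meaning that it acts freely and cocompactly on an $(r-2)$-connected cell complex. This holds in all three parts of the main theorem, since for $r=2$ it is finite generation.

The plan is to show that every core is covered by apartments that stay near $O$, and that all such apartments stay uniformly near $O$. There is then a largest core, which turns out to be a union of subbuildings.

\begin{Lem}\label{lem:core}
If $Z$ is a core, then so is $Z^+$.
\end{Lem}
\begin{proof}
Let $Z\subset N_R(O)$. An anchored prism contains a straight line through points $\gamma^np\in Z$, $n\in\Z$. This line lies in $N_{R'}(O)$ by Lemma \ref{lem:straight}. The cross-sections of prisms have bounded diameter, so $Z^+$ lies in a bounded neighborhood of $O$. Its quotient is compact because $X$ is locally finite. Now apply Proposition \ref{prop:plus}.
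\end{proof}

Fix an apartment $A$ and a Weyl cone $C$ with edges $v_1,\ldots,v_r$. Let $a_1,\ldots,a_r$ be affine coordinates on $A$ for this basis. A polygonal path in $A$ is \emph{ascending} if every $a_i$ increases strictly along it, its vertices are interior to chambers, and it avoids the faces of codimension $2$.

\begin{Lem}\label{lem:sweep}
Let $x\colon[0,1]\to A$ be an ascending path contained in a core $Z$, and fix $i$. Then $Z^+$ contains every point $x(t)+sv_i$ whose $i$th coordinate lies between those of $x(0)$ and $x(1)$.
\end{Lem}
\begin{proof}
Write $v=v_i$. Reversing the path replaces $v$ by $-v$, so we may suppose that $s\geq0$. Put
\[
y(t)=x(t)+\bigl(a_i(x(1))-a_i(x(t))\bigr)v.
\]
We must show that each segment $[x(t),y(t)]$ lies in $Z^+$.

Let $t_1<\cdots<t_k$ be the times at which $x$ crosses a wall parallel to $v$, and set $t_0=0$ and $t_{k+1}=1$. A small displacement of $x(1)$ along $v$ does not change the chambers met by $x$, and $Z^+$ is closed. So we may assume that $y(t_1),\ldots,y(t_k)$ are interior to panels. Between the times $t_j$ and $t_{j+1}$, the path traces a directed gallery $g_j$ in $Z$, which lies in a prism $\Pi_j$ of $A$.

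We prove by descending induction on $j$ that there is an anchored prism $\Pi_j^*$ in which $g_j$ lies and which contains $y(t_{j+1})$. This will suffice. Indeed, by (B5) the prism $\Pi_j^*$ contains $\Diamond(x(t_j),y(t_{j+1}))$, and this diamond contains $[x(t),y(t)]$ for $t_j\leq t\leq t_{j+1}$.

For $j=k$ we have $y(1)=x(1)$, and the claim is Lemma \ref{lem:splice}. Suppose that $\Pi_j^*$ has been found and that $j\geq1$. The point $x(t_j)$ lies in a side $F$ of $\Pi_j^*$, and so does the segment $[x(t_j),y(t_j)]$. The last chamber $c$ of $g_{j-1}$ belongs to $Z$ and has a panel in $F$. Lemma \ref{lem:neighbor} gives an anchored prism $\Pi'$ containing $c$ and $F$.

Let $d$ be the chamber of $\Pi_{j-1}$ containing $y(t_j)$. The segment from an interior point of $c$ to $y(t_j)$ meets the interior of $d$, so $d\subset\Pi'$ by convexity. The walls between $c$ and $d$ are those crossed by $[x(t_j),y(t_j)]$. Hence a minimal gallery from $c$ to $d$ is directed, and it lies in $\Pi'$. Append it to $g_{j-1}$ and apply Lemma \ref{lem:splice} to obtain $\Pi_{j-1}^*$.
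\end{proof}

\begin{Prop}\label{prop:apartments}
Every chamber of a core $Z$ lies in an apartment contained in a bounded neighborhood of $O$.
\end{Prop}
\begin{proof}
Define $Z_0=Z$ and $Z_i=Z_{i-1}^+$. These are cores by Lemma \ref{lem:core}. Take a line in $\A$ that is parallel to no wall and avoids the faces of codimension $2$. Lift the gallery that it traces to a gallery in $Z$ through the given chamber. The lift is minimal, so it lies in an apartment $A$. Thus $A\cap Z$ contains a line $\ell$ pointing into the interior of a Weyl cone $C$. We show that $A\subset Z_r$.

Given $q\in A$, choose $p,p'\in\ell$ such that $q$ is interior to $\Diamond(p,p')$, and let $m$ be the midpoint of $[p,p']$. Let $m_i$ be the point whose first $i$ coordinates are those of $q$ and whose remaining coordinates are those of $m$. Let $x_i$ be the polygonal path through $p,m_i,p'$ at times $0,\frac12,1$. After an arbitrarily small perturbation of $p,m,p',q$, all the $x_i$ are ascending and $x_0$ lies in $Z$.

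The difference $x_i(t)-x_{i-1}(t)$ is a multiple of $v_i$. By Lemma \ref{lem:sweep} and induction, $x_i$ lies in $Z_i$. So the perturbed point $q=m_r$ lies in the closed set $Z_r$, and hence so does the original one.
\end{proof}

\begin{Prop}\label{prop:uniform}
There is a constant $R_0$ such that every apartment contained in a bounded neighborhood of $O$ is contained in $N_{R_0}(O)$.
\end{Prop}
\begin{proof}
Let $\Gamma$ act freely and cocompactly on an $(r-2)$-connected complex $E$, and choose an equivariant map $f\colon E\to X$. Then $f(E)\subset N_R(O)$ for some $R$. We take $R_0=R'$ as in Lemma \ref{lem:straight}.

Let $A$ be an apartment in a bounded neighborhood of $O$, and let $p$ be interior to a chamber $c$ of $A$. Triangulate the sphere $S_T\subset A$ of radius $T$ about $p$ by simplices of diameter at most $1$. Send each vertex to a vertex of $E$ whose image under $f$ is at bounded distance from it. By properness, the vertex tuples obtained from simplices fall into finitely many $\Gamma$-orbits, independently of $T$. Using the connectivity of $E$, we can therefore extend skeleton by skeleton to a map $g\colon S_T\to E$ such that $fg$ moves points by at most a constant $M$ independent of $T$.

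For $T>M$, the map $\rho_{A,c}fg$ is homotopic in $A\setminus\{p\}$ to the inclusion of $S_T$. So its image meets both rays $p\pm\R_{>0}v$, where $v$ is any straight vector. Choose $z^\pm\in f(E)$ that retract to points of these rays. By (B4), the segments $[p,z^\pm]$ leave $p$ inside $c$ in the directions $\pm v$. Their union is a local geodesic, hence a straight segment with endpoints in $N_R(O)$. Therefore $p\in N_{R_0}(O)$.
\end{proof}

By Propositions \ref{prop:apartments} and \ref{prop:uniform}, every core lies in $N_{R_0}(O)$. So the union $Z_\Gamma$ of all cores is a core, possibly empty. Lemma \ref{lem:core} gives $Z_\Gamma^+=Z_\Gamma$. A \emph{component} of $Z_\Gamma$ will mean a maximal gallery-connected union of its chambers. Distinct components share no panel.

\begin{Prop}\label{prop:components}
Every component $B$ of $Z_\Gamma$ is a subbuilding, and its stabilizer $\Gamma_B$ acts cocompactly on it.
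\end{Prop}
\begin{proof}
We first show that galleries in $Z_\Gamma$ are closed under braid moves. Let $d,c_1,\ldots,c_m$ be a gallery in $Z_\Gamma$ of alternating type around a face $\sigma$ of codimension $2$, where the link of $\sigma$ is a generalized $m$-gon. In an apartment containing this gallery, $c_1,\ldots,c_m$ are the chambers around $\sigma$ on one side of the wall $H$ through $d\cap c_1$. Choose a straight vector $v$ parallel to $H$ but not to $\sigma$. After changing its sign if necessary, $c_1,\ldots,c_m$ is a directed gallery, so it lies in an anchored prism $\Pi$.

The prism $\Pi'$ through $d$ given by Lemma \ref{lem:neighbor} is also anchored, so it lies in $Z_\Gamma^+=Z_\Gamma$. The union $\Pi\cup\Pi'$ contains all $2m$ chambers around $\sigma$ in an apartment. Hence it contains the other minimal gallery from $d$ to $c_m$.

Now recall Tits's solution of the word problem \cite[\S2.3]{AB}. Braid moves connect any two reduced words for the same element, and they turn a non-reduced word into one with two equal consecutive letters. At such a repetition a gallery can be shortened without adding chambers. So any two chambers of $B$ are joined by a minimal gallery in $B$, and then all minimal galleries between them lie in $B$. Thus $B$ is convex, and it has no free panel.

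An element of $\Gamma$ that carries one chamber of $B$ into $B$ stabilizes $B$. Since $Z_\Gamma$ has finitely many orbits of chambers, $\Gamma_B$ is cocompact on $B$.
\end{proof}

\begin{Lem}\label{lem:collapse}
Let $N\supset Z_\Gamma$ be a $\Gamma$-invariant subcomplex with compact quotient. Then $N$ deformation retracts equivariantly onto a subcomplex whose chambers are exactly those of $Z_\Gamma$.
\end{Lem}
\begin{proof}
Suppose that a chamber $c$ of $N$ has a free panel $P$. Since $\Gamma$ preserves types, $c$ and $P$ have the same stabilizer, and it fixes $c$ pointwise. So we can collapse all translates of $c$ from the corresponding translates of $P$ at once. No chamber of $Z_\Gamma$ is removed. After finitely many such operations, the remaining chambers form a core containing $Z_\Gamma$, which must be $Z_\Gamma$.
\end{proof}

Recall that a group with a finite classifying space and cohomological dimension $r$ has $\mathcal D=H^r(\Gamma;\Z\Gamma)\neq0$. It is a \emph{duality group} if there are natural isomorphisms $H^k(\Gamma;M)\cong H_{r-k}(\Gamma;\mathcal D\otimes M)$ for all $k$ and all modules $M$ \cite[VIII.6, VIII.10]{Bro}. Fundamental groups of closed aspherical $r$-manifolds are examples.

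\begin{Thm}\label{thm:top}
Suppose that $\Gamma$ has a finite classifying space and cohomological dimension $r$. Then there is an isomorphism of $\Gamma$-modules
\[
H^r(\Gamma;\Z\Gamma)\cong\bigoplus_B H^r_c(B;\Z),
\]
where $B$ runs over the components of $Z_\Gamma$. In particular, some subgroup of $\Gamma$ acts cocompactly on a subbuilding, and $\Gamma$ is not hyperbolic. If $\Gamma$ is a duality group, then $\Gamma$ itself acts cocompactly on a subbuilding.
\end{Thm}
\begin{proof}
Let $E$ be the universal cover of a finite classifying space, so that $\mathcal D=H^r_c(E)$. The group $\Gamma$ is torsion-free, so it acts freely on $X$. Choose equivariant maps $f\colon E\to N$ and $g\colon N\to E$, where $N$ is as in Lemma \ref{lem:collapse} and is sufficiently large. Then $gf$ is equivariantly homotopic to the identity. The geodesic homotopy from $fg$ to the inclusion takes place in a larger such subcomplex $N_1$. All these maps and homotopies are proper.

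By Lemma \ref{lem:collapse}, restriction identifies both $H_c^r(N_1)$ and $H^r_c(N)$ with $H^r_c(Z_\Gamma)$. So $g^*\colon H^r_c(E)\to H^r_c(N)$ is injective by the first homotopy and surjective by the second. Since distinct components share no panel, $H_c^r(Z_\Gamma)=\bigoplus_BH^r_c(B)$. This proves the formula.

As $\mathcal D\neq0$, there is a component $B$, and Proposition \ref{prop:components} applies to it. An apartment of $B$ is a copy of $\R^r$ isometrically embedded in a bounded neighborhood of $O$. It gives a quasi-isometric embedding of $\R^r$ in $\Gamma$, so $\Gamma$ is not hyperbolic.

Now let $\Gamma$ be a duality group. By the formula and Shapiro's lemma,
\[
H^0(\Gamma;M)\cong H_r(\Gamma;\mathcal D\otimes M)\cong\bigoplus_{B\bmod\Gamma}H_r\bigl(\Gamma_B;H^r_c(B)\otimes M\bigr).
\]
Taking $M=\Z$ gives a component $B$ with $H_r(\Gamma_B;H_c^r(B))\neq0$. Next take $M=\Z[\Gamma/\Gamma_B]$. As a $\Gamma_B$-module it has $\Z$ as a direct summand, so $H^0(\Gamma;M)\neq0$. This means that $\Gamma_B$ has finite index.

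Every translate of $B$ therefore lies in a bounded neighborhood of $B$. On an apartment of such a translate, the distance to $B$ is convex and bounded, hence constant. If the constant were positive, the apartment and its projection to $B$ would span a flat slab of dimension $r+1$ \cite[II.2]{BH}. So it is zero, and $\Gamma=\Gamma_B$.
\end{proof}

In dimension two, no finiteness assumption is needed and torsion is allowed.

\begin{Thm}\label{thm:two}
Let $r=2$. Then $\Gamma$ is the fundamental group of a finite graph of groups with finite edge groups, in which each vertex group is finite or equal to $\Gamma_B$ for a component $B$ of $Z_\Gamma$. If $\Gamma$ is one-ended, then it acts cocompactly on a subbuilding.
\end{Thm}
\begin{proof}
Choose a connected $\Gamma$-invariant subgraph $S$ of $X$ with compact quotient. We first show that the loops of $S$ contract in a fixed neighborhood of $O$. Fill an edge loop by a reduced disk diagram in $X$. Two cells of the diagram that share an edge then map to distinct chambers. Start at a generic point of a cell and follow a straight direction both ways through the diagram, avoiding vertices. The image of this path is a local geodesic in $X$, hence a geodesic, so it never returns to a chamber that it has left. The path must therefore reach the boundary of the diagram at both ends. Thus every cell meets a straight segment with endpoints in $S$, and Lemma \ref{lem:straight} applies.

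So there is a connected subcomplex $N\supset S\cup Z_\Gamma$ as in Lemma \ref{lem:collapse} such that $\pi_1(S)\to\pi_1(N)$ is trivial. Retract $N$ onto a subcomplex $N'$ that is the union of $Z_\Gamma$ and a graph. Form a graph $G$ from $N'$ by replacing each component $B$ with the cone on the vertex set of $B$. There is an equivariant map $N'\to G$ that sends each $B$ into its cone. The edges of $G$ have finite stabilizers, because each of them has an endpoint that is a vertex of $X$.

The composite $S\to G$ is trivial on $\pi_1$, so it lifts to the universal covering tree $T$ of $G$. There is a unique lift of the action of $\Gamma$ to $T$ that makes $S\to T$ equivariant. Its edge stabilizers are finite, and so are the stabilizers of vertices lying over vertices of $X$.

Consider a vertex $b$ of $T$ over the cone point of a component $B$. Its stabilizer is contained in $\Gamma_B$. The group $\Gamma_B$ acts properly and cocompactly on a two-dimensional affine building, so it is finitely generated and one-ended. It therefore fixes a vertex $b'$ of $T$. If $b=b'$, then the stabilizer of $b$ is $\Gamma_B$. Otherwise it fixes an edge and is finite.

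Since $\Gamma$ is finitely generated, it acts cocompactly on a subtree of $T$, and this gives the graph of groups. A one-ended $\Gamma$ fixes a vertex of $T$, so it equals some $\Gamma_B$.
\end{proof}

We finish with the two applications to type $A_2$.

\begin{Cor}\label{cor:web}
Let $D$ be the triangulated plane dual to a closed non-elliptic web on a surface $\Sigma$ of genus at least $2$. For any action of $\pi_1(\Sigma)$ on a locally finite $A_2$ building, there is no equivariant isometric map from $D$ to the building.
\end{Cor}
\begin{proof}
Such a map would make the action proper and Finsler quasiconvex. A type-preserving subgroup of finite index is again a hyperbolic surface group, which contradicts Theorem \ref{thm:top}.
\end{proof}

\begin{Cor}\label{cor:Qp}
Let $\Gamma<PGL_3(\Q_p)$ be discrete, finitely generated, one-ended and Zariski dense. The following are equivalent.
\begin{enumerate}
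\item $\Gamma$ is Finsler quasiconvex.
\item For the vertex set $S$ of some nonempty connected $\Gamma$-invariant subgraph of the building, $\conv(S)$ consists of finitely many $\Gamma$-orbits.
\item $\Gamma$ is a uniform lattice.
\end{enumerate}
\end{Cor}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{prop:conv}. Assume (1). After passing to a subgroup of finite index, Theorem \ref{thm:two} shows that $\Gamma$ acts cocompactly on a subbuilding $B$. The boundary of $B$ is a $\Gamma$-invariant configuration of points and lines in $\mathbb P^2(\Q_p)$. It contains a triangle, it is closed under joins and intersections, and it is topologically closed.

If it has no four points in general position, then all of its points but one are collinear. In that case $\Gamma$ has a finite orbit in $\mathbb P^2(\Q_p)$, contrary to Zariski density. So the configuration contains a projective frame, and hence all points with rational coordinates in that frame. Being closed, it is the whole plane. Therefore $B$ contains every sector based at one of its vertices, and $B=X$.
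\end{proof}

\end{document}
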